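\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Polar decomposition, loop symmetric spaces and twistor $\mathbb P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Yi that matches
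spherical orbits on a loop symmetric space, $G$-bundles on the twistor
$\mathbb P^1$ and tempiric Langlands parameters, together with their
component groups. One argument treats all three sets. A polar
decomposition produces a compact representative of each orbit, and a
single square root conjugates it to the given point. Apart from the
Cartan decomposition and Grothendieck's theorem on bundles over
$\mathbb P^1$, only linear algebra and basic Lie theory are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over $\bC$, and
$\cO=\bC[[t]]\subset F=\bC((t))$. It is classical that conjugacy classes
of continuous homomorphisms $S^1\to G$ classify both the double cosets
$G(\cO)\backslash G(F)/G(\cO)$ and the $G$-bundles on $\bP^1$. Chen and
Yi \cite{CY2} found a counterpart for real groups, in which the compact
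Weil group takes the place of $S^1$. The purpose of this note is to give
a direct proof of their theorem.

The statement needs some notation. Let $\theta_0$ be an algebraic
involution of $G$, and let $\eta_{c,0}$ be a compact conjugation that
commutes with it. Put $G_c=G^{\eta_{c,0}}$ and
$\eta_0=\theta_0\circ\eta_{c,0}$. The group $G(\cO)$ acts by
$a\cdot\gamma=a\gamma\theta(a)^{-1}$ on the \emph{loop symmetric space}
\[
X^\theta(F)=\{\gamma\in G(F)\mid\gamma\theta(\gamma)=1\},
\qquad \theta(\gamma)(t)=\theta_0(\gamma(-t)).
\]
A \emph{$G$-bundle on the twistor $\bP^1$} is a $G$-bundle $\cE$ on
$\bP^1$ with a descent datum to $\bR$. This is an antiregular involution
$c$ of the total space that covers $t\mapsto-1/\bar t$ and satisfies
$c(eg)=c(e)\eta_0(g)$. We write $\Bun_G(\bP^1)_\eta(\bR)$ for the set of
isomorphism classes. Finally, let $\Gamma=\{1,\delta\}$ and
$G^\Gamma=G\rtimes_{\theta_0}\Gamma$, and let
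$\rW_\bR=\bC^\times\sqcup\bC^\times j$ be the Weil group, in which
$j^2=-1$ and $juj^{-1}=\bar u$. A \emph{tempiric parameter}
\cite{AA,CY2} is a continuous homomorphism $\phi:\rW_\bR\to G^\Gamma$
over $\Gamma$ that is trivial on $\bR_{>0}$. These form a set
$\Temp(G,\theta_0)$ on which $G$ acts by conjugation.

\begin{thm}[{\cite[Theorem 1]{CY2}}]\label{main}
The three sets
\[
G(\cO)\backslash X^\theta(F),\qquad
\Bun_G(\bP^1)_\eta(\bR),\qquad
G\backslash\Temp(G,\theta_0)
\]
are in natural bijection. If the classes of $\gamma$, $(\cE,c)$ and
$\phi$ match, then one has canonical isomorphisms
\[
\pi_0(Z_{G(\cO)}(\gamma))\cong\pi_0(\Aut(\cE,c))\cong\pi_0(Z_G(\phi)).
\]
\end{thm}

Here $Z$ denotes a stabilizer, and $G(\cO)$ has the topology of
coefficientwise convergence. We do not assume that $G$ is simply
connected or that $\theta_0$ is pinned.

Each of the three sets is the set of orbits of a group $H$ on loops
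satisfying an equation $\gamma\sigma(\gamma)=1$ (Lemma \ref{models}).
Every orbit contains a loop $\gamma=at^\lambda$ with $a\in H$. We
replace $a$ by a suitable unitary part $k\in G_c$ (Lemma \ref{unitary}).
The loop $x=kt^\lambda$ satisfies the same equation, the arc $ak^{-1}$
has a preferred square root (Lemma \ref{powers}), and
\[
\gamma=(ak^{-1})^{1/2}\cdot x.
\]
The loops $x$ obtained in this way are the same in the three cases. The
same two lemmas decide when two of them are conjugate, and retract each
stabilizer onto a compact group. This is Theorem \ref{compact}, from
which Theorem \ref{main} follows.

The proof in \cite{CY2} rests on the orbit classification in
\cite[\S3]{CY1}, and the later papers \cite{CY3,C} build on these
results. That classification treats formal loops and bundles separately,
each in two stages. With a dominant $\lambda$ and a Weyl group
representative fixed, the problem is first reduced to the Levi subgroup
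$Z_G(\lambda)$. For formal loops this takes an infinite sequence of
corrections along the congruence filtration of $G(\cO)$. The problem is
then reduced to the compact form of the Levi subgroup. A further step in
\cite{CY2} compares the Levi data with parameters. Our argument needs no
successive corrections, no intermediate orbit sets, and no roots, Weyl
group or dominance condition. It uses no result of these papers.

Several ingredients are borrowed. The compact representatives are, up to
$G_c$-conjugacy, those of \cite{CY1}, where square roots of unipotent
elements and of positive definite elements are used in separate steps.
Moving a cocycle into a compact group by polar decomposition goes back
to Borel and Serre \cite{BS}. For constant loops, the resulting
comparison of $\theta_0$ with $\eta_0$ is that of Adams and Ta\"ibi
\cite{AT}. The limit in Definition \ref{kappa} is a variant of the usual
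projection of a parabolic subgroup onto its Levi factor, and a related
$\mathbb G_m$-action occurs in \cite[\S5.1]{CY3}. What we add is a
unitary part relative to two different cocharacters, which respects all
the symmetries of the problem, and the observation that one square root
then performs the whole reduction.

\section{Loops, bundles and parameters}\label{loops}

Choose a faithful algebraic representation $G^\Gamma\subset\GL(V)$ and a
hermitian metric on $V$ invariant under the compact group
$G_c\rtimes\Gamma$. Write $\dagger$ for the adjoint. Then
$\eta_{c,0}(g)=(g^\dagger)^{-1}$, because both sides are antiholomorphic
and they agree on $G_c$. Hence $G_c=G\cap\mathrm U(V)$ and
\begin{equation}\label{matrix}
\theta_0(g)=\delta g\delta^{-1},\qquad
\eta_0(g)=\delta(g^\dagger)^{-1}\delta^{-1}.
\end{equation}
We abbreviate $G(\bC[t])$ to $G[t]$, and similarly for $G[t^{-1}]$ and
$G[t,t^{-1}]$. The last group has the involution
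$\eta(\gamma)(t)=\eta_0(\gamma(-1/\bar t))$.

For a cocharacter $\lambda$ of $G$, let $t^\lambda$ be the loop
$\lambda(t)$, and put $\lambda^*(s)=\theta_0(\lambda(s))^{-1}$. Let
$\Lambda$ be the set of all cocharacters with $\lambda(S^1)\subset G_c$.
It is stable under the involution $\lambda\mapsto\lambda^*$. By the
conjugacy of maximal tori, it meets every conjugacy class of
cocharacters. For $\lambda\in\Lambda$ we have
$\eta_{c,0}(\lambda(s))=\lambda(1/\bar s)$, and therefore
\begin{equation}\label{tlambda}
\theta(t^\lambda)^{-1}=\eta(t^\lambda)^{-1}=t^{\lambda^*}\lambda^*(-1).
\end{equation}

We use the existence parts of two classical theorems.
\begin{itemize}
\item[(C)] The Cartan decomposition \cite[\S4.4]{BT}:
$G(F)=\bigcup_{\lambda\in\Lambda}G(\cO)t^\lambda G(\cO)$.
\item[(G)] Grothendieck's theorem \cite{G}: every $G$-bundle on $\bP^1$
is glued from trivial bundles on the two standard charts by some
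$t^\lambda$. In particular,
$G[t,t^{-1}]=\bigcup_{\lambda\in\Lambda}G[t]t^\lambda G[t^{-1}]$.
\end{itemize}

\begin{defe}\label{XH}
Let $(H,\sigma)$ be one of the pairs $(G(\cO),\theta)$, $(G[t],\eta)$,
$(G,\theta)$. Put
\[
X(H,\sigma)=\Big\{\gamma\in\bigcup_{\lambda\in\Lambda}Ht^\lambda\sigma(H)
\ \Big|\ \gamma\sigma(\gamma)=1\Big\},
\]
with the $H$-action $a\cdot\gamma=a\gamma\sigma(a)^{-1}$.
\end{defe}

In the three cases $\sigma(H)$ is $G(\cO)$, $G[t^{-1}]$ and $G$. For $a$
in $H$ or in $\sigma(H)$, let $a_0\in G$ be the constant term. Then
$\sigma(a)_0=\sigma_0(a_0)$, where $\sigma_0\in\{\theta_0,\eta_0\}$ is
the restriction of $\sigma$ to $G$.

\begin{lem}\label{models}
\begin{enumerate}
\item $X(G(\cO),\theta)=X^\theta(F)$.
\item The $G[t]$-orbits on $X(G[t],\eta)$ are in natural bijection with
$\Bun_G(\bP^1)_\eta(\bR)$, and the stabilizers are the automorphism
groups.
\item The formula $\phi(uj)=x(u)\delta$, $u\in S^1$, defines a
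$G$-equivariant bijection $\phi\mapsto x$ from $\Temp(G,\theta_0)$ to
$X(G,\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (C).

(2) For a local section $\xi$ of $(\cE,c)$ put
$\xi^c(t)=c(\xi(-1/\bar t))$, so that $(\xi g)^c=\xi^c\eta(g)$. By (G)
there is a section $\xi$ over $\bP^1\setminus\{\infty\}$. Then $\xi^c$
is a section over $\bP^1\setminus\{0\}$, and $\xi^c=\xi\gamma$ with
$\gamma\in G[t,t^{-1}]$. The identity $\xi^{cc}=\xi$ says that
$\gamma\eta(\gamma)=1$, so $\gamma\in X(G[t],\eta)$ by (G). Conversely,
given such a $\gamma$, glue trivial bundles with sections $\xi,\xi'$ on
the two charts by $\xi'=\xi\gamma$, and let $c$ exchange $\xi(t)g$ with
$\xi'(-1/\bar t)\eta_0(g)$. This is consistent on the overlap because
$\gamma\eta(\gamma)=1$. Thus $X(G[t],\eta)$ classifies the triples
$(\cE,c,\xi)$ up to unique isomorphism. The other choices of $\xi$ are
the sections $\xi a^{-1}$ with $a\in G[t]$, and they replace $\gamma$ by
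$a\cdot\gamma$. This gives both assertions. The equation
$a=\gamma\eta(a)\gamma^{-1}$ bounds the degree of $a$, so the
coefficientwise topology on a stabilizer is its usual Lie group
topology.

(3) The set $\bigcup_{\lambda\in\Lambda}Gt^\lambda G$ consists of the
loops $x=t^\lambda y$ with $y\in G$ and $\lambda$ an arbitrary
cocharacter. Such a loop determines $y=x(1)$ and $\lambda$. Since
\[
x\theta(x)=\lambda(t)\cdot y\lambda^*(-t)^{-1}y^{-1}\cdot y\theta_0(y),
\]
we see, by first setting $t=-1$, that $x\theta(x)=1$ if and only if
\begin{equation}\label{weil}
y\theta_0(y)=\lambda(-1),\qquad y\lambda^*y^{-1}=\lambda.
\end{equation}
A tempiric parameter is given by its restriction to $S^1$, which extends
uniquely to a cocharacter $\lambda$, and by $\phi(j)=y\delta$. The
relations $j^2=-1$ and $juj^{-1}=u^{-1}$, $u\in S^1$, are exactly
\eqref{weil}. Equivariance is clear from the formula.
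\end{proof}

\section{Unitary parts}

Every $d\in G$ is uniquely a product $hk$ of a positive definite
hermitian operator $h$ and a unitary operator $k$, and one has
$h\in\exp(i\Lie G_c)$ and $k\in G_c$ \cite[Proposition 1.143]{Kn}. The
map $d\mapsto k$ is continuous. By uniqueness, it commutes with
inversion, with $\theta_0$ and $\eta_0$, and with left and right
multiplication by $G_c$.

\begin{defe}\label{kappa}
Let $\lambda,\mu\in\Lambda$ and $g\in G$. Suppose that
$\mu(s)g\lambda(s)^{-1}$, $s\in\bR_{>0}$, converges in $G$ as $s\to0$ or
as $s\to\infty$. We write $\kappa_{\mu,\lambda}(g)\in G_c$ for the
unitary factor of the limit.
\end{defe}

The matrix $\mu(s)g\lambda(s)^{-1}$ is a Laurent polynomial in $s$. A
limit at either end is therefore its constant term, and the definition
is unambiguous. Whenever $k=\kappa_{\mu,\lambda}(g)$ is defined, we have
\begin{equation}\label{rules}
\kappa_{\lambda,\mu}(g^{-1})=k^{-1},\qquad
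\kappa_{\mu^*,\lambda^*}(\sigma_0(g))=\theta_0(k),\qquad
\kappa_{u\mu u^{-1},\,v\lambda v^{-1}}(ugv^{-1})=ukv^{-1}
\end{equation}
for $u,v\in G_c$. Each rule is obtained by applying the operation in
question to $\mu(s)g\lambda(s)^{-1}$. For the second, note that
$\sigma_0=\theta_0$ on $G_c$, and that for real $s$ and $\nu\in\Lambda$
we have $\theta_0(\nu(s))=\nu^*(s^{-1})$ and $\eta_0(\nu(s))=\nu^*(s)$.

We call an operator \emph{positive} if all its eigenvalues lie in
$\bR_{>0}$. It need not be hermitian or semisimple. We call an arc
$p\in G(\cO)$ positive if $p_0$ is.

\begin{lem}\label{unitary}
Suppose that $at^\lambda=t^\mu b$ with $a\in H$, $b\in\sigma(H)$ and
$\lambda,\mu\in\Lambda$. Then $\kappa_{\mu,\lambda}(a_0)$ and
$\kappa_{\mu,\lambda}(b_0)$ are defined and equal. Their common value
$k$ satisfies $kt^\lambda=t^\mu k$, and $ak^{-1}$ is positive.
\end{lem}

\begin{proof}
For a matrix $g$, let $g^{mn}$ be the block that maps the weight $n$
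space of $\lambda$ to the weight $m$ space of $\mu$. The operation
$g\mapsto\mu(s)g\lambda(s)^{-1}$ multiplies this block by $s^{m-n}$. The
hypothesis reads
\[
a^{mn}=t^{m-n}b^{mn}.
\]
In particular $a_0^{nn}=b_0^{nn}$. If $\sigma=\theta$, then $a$ and $b$
are power series, so $a_0^{mn}=0$ for $m>n$ and $b_0^{mn}=0$ for $m<n$.
If $\sigma=\eta$, then $a$ is a polynomial in $t$ and $b$ is a
polynomial in $t^{-1}$, so $a^{mn}=b^{mn}=0$ for $m<n$. In either case
$\mu(s)a_0\lambda(s)^{-1}$ and $\mu(s)b_0\lambda(s)^{-1}$ converge in
$\End(V)$, each at one of the two ends, to the same matrix
$d=\sum_na_0^{nn}$.

Both $\det a$ and $\det b$ are units of $\cO$ (they are constants if
$\sigma=\eta$), so the hypothesis forces $\det t^\lambda=\det t^\mu$.
Hence $\det d=\det a_0\neq0$, and $d\in G$ because $G$ is closed in
$\GL(V)$. This proves the first assertion.

Write $d=hk$. For $u\in S^1$, taking unitary factors in
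$d\lambda(u)=\mu(u)d$ gives $k\lambda(u)=\mu(u)k$. Thus
$kt^\lambda=t^\mu k$. It follows that the conjugates
$\mu(s)a_0k^{-1}\mu(s)^{-1}$ of $a_0k^{-1}$ tend to $dk^{-1}=h$. So
$a_0k^{-1}$ has the same eigenvalues as $h$.
\end{proof}

\section{Positive arcs}

A positive operator $p$ on a finite dimensional complex vector space has
real powers $p^r$. By definition $p^r=f(p)$, where $f$ is any polynomial
that agrees with $\zeta\mapsto\zeta^r$ at each root of the minimal
polynomial of $p$, to the multiplicity of that root. These powers form a
one-parameter group and are compatible with inverses and adjoints. They
are continuous in $(p,r)$ by Cauchy's formula. One $f$ can be chosen for
two positive operators $p,q$ at once, so for any linear map $T$
\begin{equation}\label{intertwine}
Tp=qT\quad\Longrightarrow\quad Tp^r=q^rT.
\end{equation}

A complex algebraic matrix group that contains $p$ also contains $p^r$.
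Indeed, it contains the Jordan components $p_s,p_u$, and
$p^r=p_s^rp_u^r$. The matrix $p_u^r$ is polynomial in $r$ and lies in
the group for integral $r$, hence for all $r$. In an eigenbasis, the
Zariski closure of the group generated by $p_s$ is cut out of the
diagonal torus by characters, and a character that is trivial on $p_s$
is trivial on $p_s^r$.

Now let $p\in G(\cO)$ be positive. On $V\otimes\cO/t^N$ it has the same
eigenvalues as $p_0$, so $p^r$ is defined in the algebraic group
$G(\cO/t^N)$. By \eqref{intertwine} these elements are compatible as $N$
varies. They define $p^r\in G(\cO)$, which depends continuously on
$(p,r)$.

\begin{lem}\label{powers}
Let $p\in H$ be positive, $x\in G[t,t^{-1}]$ and $\epsilon=\pm1$. If
$x\sigma(p)x^{-1}=p^\epsilon$, then for every $r\in\bR$ we have
$p^r\in H$ and $x\sigma(p^r)x^{-1}=p^{\epsilon r}$.
\end{lem}

\begin{proof}
Let $\sigma=\theta$. Then $p^r\in H$ by construction. Choose $M$ such
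that $t^Mx$ has no pole at $0$, and define a $\bC$-linear operator on
$V\otimes\cO$ by $(Tv)(t)=t^Mx(t)\delta v(-t)$. By \eqref{matrix}, the
hypothesis says $Tp=p^\epsilon T$ and the conclusion says
$Tp^r=p^{\epsilon r}T$. Apply \eqref{intertwine} modulo each $t^N$.

Let $\sigma=\eta$. Since $p$ is conjugate to
$\eta(p)^\epsilon\in G[t^{-1}]$, its characteristic polynomial has
coefficients in $\bC[t]\cap\bC[t^{-1}]=\bC$. By the Cayley--Hamilton
theorem, a single $f\in\bC[\zeta]$ therefore gives $p^r=f(p)$ and
$p(t)^r=f(p(t))$ for all $t\in\bC$. So $p^r$ lies in $G[t]$ and is
computed pointwise. By \eqref{matrix}, $\eta_0$ commutes with real
powers. Apply \eqref{intertwine} with $T=x(t)$ at each
$t\in\bC^\times$.
\end{proof}

\section{Compact representatives}

Put
\[
X_c=\{x=t^\lambda y\mid\lambda\in\Lambda,\ y\in G_c,\ x\theta(x)=1\}.
\]
By Lemma \ref{models}(3), this is the set of tempiric parameters with
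values in $G_c\rtimes\Gamma$. The involutions $\theta$ and $\eta$ agree
on $G_c$ and, by \eqref{tlambda}, on $t^\lambda$ for
$\lambda\in\Lambda$. So $X_c$ lies in all three sets $X(H,\sigma)$, and
the three actions restrict to the same action of $G_c$ on $X_c$.

\begin{thm}\label{compact}
For each pair $(H,\sigma)$, the inclusion induces a bijection
\[
G_c\backslash X_c\cong H\backslash X(H,\sigma).
\]
For $x\in X_c$, the subgroup $Z_{G_c}(x)$ is a deformation retract of
$Z_H(x)$.
\end{thm}

\begin{proof}
\emph{Surjectivity.} Since
$h_2\cdot(h_1t^\lambda\sigma(h_2))=h_2h_1t^\lambda$, every orbit
contains a loop $\gamma=at^\lambda$ with $a\in H$ and
$\lambda\in\Lambda$. Put $\mu=\lambda^*$. By \eqref{tlambda}, the
equation $\gamma=\sigma(\gamma)^{-1}$ reads
\[
at^\lambda=t^\mu\,\mu(-1)\sigma(a)^{-1}.
\]
Apply Lemma \ref{unitary}, and then \eqref{rules} with
$(\mu^*,\lambda^*)=(\lambda,\mu)$. For $k=\kappa_{\mu,\lambda}(a_0)$ we
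get
\[
k=\kappa_{\mu,\lambda}\big(\mu(-1)\sigma_0(a_0)^{-1}\big)
=\mu(-1)\,\kappa_{\lambda,\mu}(\sigma_0(a_0))^{-1}
=\mu(-1)\theta_0(k)^{-1}.
\]
So the loop $x=kt^\lambda=t^\mu k$ satisfies
$\sigma(x)^{-1}=t^\mu\mu(-1)\theta_0(k)^{-1}=x$, that is, $x\in X_c$. We
have $\gamma=px$, where $p=ak^{-1}$ is positive. The equation
$\gamma\sigma(\gamma)=1$ now becomes $x\sigma(p)x^{-1}=p^{-1}$. By Lemma
\ref{powers}, $p^{1/2}\in H$ and
\[
p^{1/2}\cdot x=p^{1/2}\,x\sigma(p^{1/2})^{-1}=p^{1/2}p^{1/2}x=\gamma.
\]

\emph{Injectivity.} Let $x=t^\lambda y$ and $x'=t^\mu y'$ lie in $X_c$,
and suppose that $a\cdot x=x'$ with $a\in H$. This means
\[
at^\lambda=t^\mu\,y'\sigma(a)y^{-1}.
\]
By \eqref{weil}, $\lambda=y\lambda^*y^{-1}$ and $\mu=y'\mu^*y'^{-1}$.
For $k=\kappa_{\mu,\lambda}(a_0)$, Lemma \ref{unitary} and \eqref{rules}
therefore give
\[
k=\kappa_{\mu,\lambda}\big(y'\sigma_0(a_0)y^{-1}\big)
=y'\,\kappa_{\mu^*,\lambda^*}(\sigma_0(a_0))\,y^{-1}
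=y'\theta_0(k)y^{-1}.
\]
Hence $k\cdot x=t^\mu ky\theta_0(k)^{-1}=x'$.

\emph{Stabilizers.} Take $x'=x$ in the previous step. For
$a\in Z_H(x)$, it shows that $k=\kappa_{\lambda,\lambda}(a_0)$ lies in
$Z_{G_c}(x)$. So the positive element $p=ak^{-1}$ fixes $x$, which means
$x\sigma(p)x^{-1}=p$. By Lemma \ref{powers}, every $p^r$ lies in
$Z_H(x)$. The element $k$ depends continuously on $a$, being the unitary
factor of the block diagonal part of $a_0$. If $a\in Z_{G_c}(x)$, then
$a$ commutes with $\lambda$, so $k=a$ and $p=1$. Thus
$(a,r)\mapsto p^rk$, $0\le r\le1$, is the required deformation
retraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{models} and Theorem \ref{compact}, each of the three sets
is identified with $G_c\backslash X_c$. For the class of $x\in X_c$,
each of the three component groups is identified with $\pi_0(K)$, where
$K=Z_{G_c}(x)$. These identifications come from inclusions, so they do
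not depend on $V$.

To pass from $x$ to given representatives $\gamma$, $(\cE,c)$, $\phi$,
one chooses elements that carry $x$ to them. Other choices, including
another choice of $x$ in its $G_c$-orbit, change the isomorphisms by
inner automorphisms. So the isomorphisms are canonical once $\pi_0(K)$
is known to be abelian. We recall the standard reason. Write
$x=t^\lambda y$. Then $K=L^\tau$, where $L=Z_{G_c}(\lambda)$ is compact
and connected, and $\tau=\Ad_y\circ\theta_0$ is an involution of $L$ by
\eqref{weil}. The exponential map of the compact symmetric space
$L/K^\circ$ is onto, so $L=\exp((\Lie L)^{-\tau})K^\circ$. Every
component of $K$ thus contains an element $k$ with $k=\tau(k)=k^{-1}$.
Hence every element of $\pi_0(K)$ has square $1$, and $\pi_0(K)$ is
abelian.
\end{proof}

\begin{rem}
These are the bijections of \cite{CY2}. Since
$X_c\subset X(G,\theta)\subset X^\theta(F)$, the parameter with data
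$(\lambda,y)$ goes to the orbit of $t^\lambda y$, and the isomorphism of
component groups is induced by $G\subset G(\cO)$. An orbit and a bundle
match when they have a common representative in $X_c$, as in the Matsuki
duality of \cite{CY1}.

Theorem \ref{main} also matches irreducible equivariant local systems,
since these are pairs of an orbit and an irreducible representation of
its component group. The statement on minimal $K$-types in
\cite[Theorem 2]{CY2} is obtained by composing with Vogan's bijection
\cite{V}. We have nothing to add to that step.
\end{rem}

\section{Generalizations}

The argument also covers the Kottwitz sets and the central twists of
\cite[\S\S5, 7]{CY2}. Let $z\in G$ be a central element of finite order
fixed by $\theta_0$. It lies in $G_c$. Let $G^\Gamma_z=G\sqcup G\delta_z$
be the group in which $\delta_z$ acts on $G$ by $\theta_0$ and
$\delta_z^2=z$.

\begin{thm}
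The following sets are in natural bijection, and corresponding
stabilizers and automorphism groups deformation retract onto the same
compact group:
\begin{enumerate}
\item the $G(\cO)$-orbits on
$\{\gamma\in G(F)\mid\gamma\theta(\gamma)=z^{-1}\}$;
\item the isomorphism classes of pairs $(\cE,c)$ as in the introduction,
but with $c^2=z^{-1}$;
\item the $G$-conjugacy classes of tempiric parameters
$\rW_\bR\to G^\Gamma_z$;
\item the $G$-orbits, under
$g\cdot(\lambda,y)=(g\lambda g^{-1},gy\eta_0(g)^{-1})$, on the pairs of
a cocharacter $\lambda$ and an element $y\in G$ such that
\[
y\eta_0(y)=\lambda(-1)z^{-1},\qquad
y\eta_0(\lambda(s))y^{-1}=\lambda(\bar s)\quad(s\in\bC^\times).
\]
\end{enumerate}
For $z=1$, the last set is the Kottwitz set \cite{Ko} of the real form
$\eta_0$.
\end{thm}

\begin{proof}
In Definition \ref{XH}, allow the fourth pair $(G,\eta)$. Lemmas
\ref{unitary} and \ref{powers} hold for it, since $G\subset G[t]$ and
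the powers of a constant arc are constant. In the definitions of
$X(H,\sigma)$ and $X_c$, replace $1$ by $z^{-1}$. The computations of
Lemma \ref{models} identify the first three orbit sets with (1)--(3).
The changes are that $(\xi')^c=\xi z^{-1}$ in the gluing, and that
$y\theta_0(y)=\lambda(-1)z^{-1}$ in \eqref{weil}. For $x=t^\lambda y$,
setting $t=-1$ as before shows that $x\eta(x)=z^{-1}$ is equivalent to
the two conditions in (4).

In the surjectivity step of Theorem \ref{compact}, the equation is now
$\gamma=z^{-1}\sigma(\gamma)^{-1}$. It gives
$k=z^{-1}\mu(-1)\theta_0(k)^{-1}$ and $x=z^{-1}\sigma(x)^{-1}$. The
factor $z^{-1}$ then cancels, leaving $x\sigma(p)x^{-1}=p^{-1}$ as
before. The rest of the proof is unchanged.
\end{proof}

\section{An example for $\SL_2$}

We carry out the reduction for one loop. Take $G=\SL_2$,
$G_c=\mathrm{SU}_2$, $\theta_0=\mathrm{id}$, and
\[
\gamma=\begin{pmatrix}t&-t\\ t+t^{-1}&-t\end{pmatrix}=at^\lambda,
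\qquad
a=\begin{pmatrix}t^2&-1\\ 1+t^2&-1\end{pmatrix},
\qquad t^\lambda=\diag(t^{-1},t).
\]
Since $\theta(\gamma)=-\gamma$ and $\gamma^2=-1$, we have
$\gamma\in X^\theta(F)$. Here $t^\mu=\diag(t,t^{-1})$, and
\[
\mu(s)a_0\lambda(s)^{-1}=\begin{pmatrix}0&-1\\ 1&-s^{-2}\end{pmatrix}
\longrightarrow
k=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}\qquad(s\to\infty).
\]
The proof of Theorem \ref{compact} gives $\gamma=p^{1/2}\cdot x$ with
\[
x=\begin{pmatrix}0&-t\\ t^{-1}&0\end{pmatrix},\qquad
p=\begin{pmatrix}1&t^2\\ 1&1+t^2\end{pmatrix},\qquad
p^{1/2}=\frac1{\sqrt{4+t^2}}\begin{pmatrix}2&t^2\\ 1&2+t^2\end{pmatrix}.
\]
The conjugating arc is an infinite series, found in one step. The
matching parameter has $\phi(u)=\diag(u,u^{-1})$ for $u\in S^1$ and
$\phi(j)=k\delta$. The matching bundle is glued by $x$, so its vector
bundle on $\bP^1$ is $\cO_{\bP^1}(1)\oplus\cO_{\bP^1}(-1)$. All three
component groups are $Z_{\mathrm{SU}_2}(x)=\{\pm1\}$.

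\end{document}
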